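\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumerate,hyperref}

\newcommand{\colim}{\operatornamewithlimits{colim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Solid}{Solid}
\DeclareMathOperator{\Mot}{Mot}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\PSm}{\mathrm{PSm}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbig}{\mathcal{D}^{\mathrm{big}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\MP}{\widetilde{\Lambda}[\mathbb{P}^1]}

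\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Solid sheaves as homotopy invariant pro-\'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that homotopy invariance forces an $\ell$-complete pro-\'etale sheaf
to be solid. More precisely, let $S$ be any scheme on which $\ell$ is
invertible. Then the $\ell$-complete $\A^1$-invariant light pro-\'etale
hypersheaves of spectra on pro-smooth $S$-schemes are exactly the
$\ell$-complete solid sheaves on the small site of $S$. This is a pro-\'etale
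rigidity theorem with no continuity or solidity hypothesis. We also show that
a complex of $\Z_\ell$- or $\Q_\ell$-sheaves is solid if and only if it
satisfies the projective bundle formula for $\PP^1$. Over countable schemes
we determine the $\ell$-complete motivic spectra for the full topology of
Bhatt and Scholze as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results}

For a qcqs scheme $X$, Wolf \cite{Wol} extended the exodromy theorem of
\cite{BGH} by identifying all pro-\'etale hypersheaves on $X$ with continuous
representations of the Galois category of $X$. The pro-\'etale topos of
\cite{BS} therefore has the formal properties of a presheaf category. For
instance, every pullback functor preserves limits. The geometric theorems of
\'etale cohomology, on the other hand, fail for general pro-\'etale sheaves.
The affine line over $\mathbb{C}$ has a nontrivial condensed fundamental
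group, and proper base change is false \cite[Corollary 7.8, Remark 7.15]{HHL}.

This raises two questions. Which pro-\'etale sheaves have the cohomological
behaviour of \'etale sheaves? And what becomes of the \emph{rigidity theorem}
of Suslin--Voevodsky, Ayoub, Cisinski--D\'eglise and Bachmann
\cite{SV,Ayo,CD,Bac1,Bac2}? That theorem says that an $\ell$-complete
$\A^1$-invariant \'etale hypersheaf on smooth $S$-schemes is the same thing as
an $\ell$-complete hypersheaf on the small \'etale site of $S$.

The closest earlier work is due to Ruimy, Tubach and Wolf \cite{RTW}. They
adapt the \emph{solid} sheaves of Fargues--Scholze \cite[Chapter VII]{FS} to
schemes and show that these have the six operations. So solidity is a
sufficient condition in the first question. They also define pro-\'etale
motives and observe that the naive form of rigidity fails. They then prove a
rigidity theorem, with coefficients such as $\Z_\ell$, after changing the
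category of motives in two ways. They \emph{solidify} it, and they invert the
Kummer map which compares the motivic and the $\ell$-adic Tate twist.

The goal of this paper is to show that solidity need not be imposed, because
it follows from the geometry. We work in the \emph{light} setting of Clausen
and Scholze \cite{CS,RC}. So the small site $S_{\lp}$ consists of sequential
limits of affine \'etale $S$-schemes, and the big site $\PSm_S$ consists of
the objects of $X_{\lp}$ for all smooth $S$-schemes $X$. A sheaf is
\emph{solid} if its null sequences can be summed, in the sense that
$1-\mathrm{shift}$ is invertible on them (Definition~\ref{def:solid}). Write
$\SH^{S^1}_{\lp}(S)$ for the $\infty$-category of $\A^1$-invariant
hypersheaves of spectra on $\PSm_S$.

\begin{theorem}\label{thm:main}
Let $S$ be a scheme and $\ell$ a prime invertible on $S$. Restriction to the
small site induces an equivalence
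\[
  \SH^{S^1}_{\lp}(S)^\wedge_\ell \xrightarrow{\ \simeq\ }
  \Solid(S)^\wedge_\ell
\]
onto the $\infty$-category of $\ell$-complete solid hypersheaves of spectra on
$S_{\lp}$. The pointed projective line is invertible in the source, so the
same holds for $\PP^1$-spectra.
\end{theorem}

Passing to modules gives the corresponding statement for motives with
coefficients in $\Z/\ell^m$. The definition of the left hand side mentions
only descent and $\A^1$-invariance. That its objects admit infinite sums at
all is the main point of the theorem.

We deduce Theorem~\ref{thm:main} from a result that needs no completion, and
so applies to $\Q_\ell$-sheaves too. Let $\Lambda$ be the $\ell$-completed
condensed sphere spectrum, and let $\Solid(S)$ be the $\infty$-category of
solid $\Lambda$-modules on $S_{\lp}$. Let $f\colon\PP^1_S\to S$ be the
projection. In Construction~\ref{con:T} we define an invertible
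$\Lambda$-module $T$ and, for every $\Lambda$-module $N$, a map
\[
  c_N\colon T^{-1}\otimes N\longrightarrow \cofib(N\to f_*f^*N).
\]
If $N$ is a complex of $\Z_\ell$-modules, its source is $N(-1)[-2]$ and it is
the cup product with $c_1(\mathcal{O}(1))$. We call a $\Lambda$-module on
$\PSm_S$ \emph{motivic} if it is $\A^1$-invariant and the analogous map is an
equivalence over every object of $\PSm_S$.

\begin{theorem}\label{thm:general}
Let $S$ be a scheme and $\ell$ a prime invertible on $S$.
\begin{enumerate}[\upshape(i)]
\item A $\Lambda$-module $N$ on $S_{\lp}$ is solid if and only if $c_N$ is an
equivalence.
\item Restriction to the small site is an equivalence from the
$\infty$-category $\Mot(S)$ of motivic $\Lambda$-modules to $\Solid(S)$.
\end{enumerate}
\end{theorem}

Part (i) answers the first question: no class of $\ell$-adic sheaves larger
than the solid ones gives the projective line its expected cohomology. Over a
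point we also obtain a geometric description of solid spectra. It says exactly
which $\ell$-complete coefficients see the affine line as contractible.

\begin{corollary}\label{cor:point}
An $\ell$-complete light condensed spectrum $N$ is solid if and only if
\[
  N(K)\longrightarrow
  \Gamma\big((\A^1_{\overline{\Q}}\times K)_{\lp},N\big)
\]
is an equivalence for every light profinite set $K$.
\end{corollary}

Finally we return to the full pro-\'etale topology used in \cite{BS,Wol,RTW}.
There we call a sheaf \emph{sequentially solid} if $1-\mathrm{shift}$ is
invertible on its null sequences. We call a scheme \emph{countable} if it is
quasi-compact, separated and covered by spectra of countable rings. Separated
schemes of finite type over $\Z$, $\overline{\Q}$ or $\overline{\mathbb{F}}_p$
are examples.

\begin{theorem}\label{thm:BS}
If $S$ is countable, then Theorems~\ref{thm:main} and~\ref{thm:general} hold
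for the full pro-\'etale topology, with sequentially solid sheaves in place of
solid sheaves. In particular, the $\ell$-completion of the $\infty$-category
$\SH_{\proet}(S)$ of \cite{RTW} is the $\infty$-category of $\ell$-complete
sequentially solid hypersheaves of spectra on $S_{\proet}$.
\end{theorem}

For the full topology, sequential solidity is a priori weaker than the
solidity of \cite{FS,RTW}, and we do not claim that the two agree. We also
make no claim about the full topology over uncountable schemes.

\subsection*{Technical Outline}

The second section collects facts on light pro-\'etale sheaves, among them the
light form of Wolf's theorem that pullbacks preserve limits. In the third
section we use this theorem to show that sheaves with summable null sequences
are built from constructible sheaves. They therefore inherit proper base
change and homotopy invariance.

The new idea is in the fourth section. Let $D_0,D_1,\dots$ be disjoint
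divisors on $\PP^1$ and let $(e_n)$ be the universal null sequence. We show
that pro-\'etale descent alone gives a meaning to the class
$\sum_n e_n[D_n]$. If the projective bundle formula holds, this class has a
degree, which is an infinite sum in the coefficients. We take for the $D_n$
the iterated preimages of a point under a self-map of $\PP^1$. The resulting
sum $s$ then satisfies $s=e_0+\mathrm{shift}(s)$, and this is solidity.

The fifth section proves rigidity by computing cohomology with supports in the
diagonal of $\PP^1\times\PP^1$ in two ways. The last section transfers the
results to the full topology.

\subsection*{Set theoretic conventions}

The light sites are essentially small. In the last section we fix two
universes as in \cite{Wol} and only use schemes in the smaller one.

Throughout, \emph{sheaf} means hypersheaf and all functors are derived. A
sheaf of spectra is \emph{truncated} if its homotopy sheaves vanish in large
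degrees. We fix the prime $\ell$, and all schemes lie over
$S_0=\Spec\Z[1/\ell]$.

\section{Light Pro-\'etale Sheaves}

The material in this section adapts arguments from \cite{BS,Wol,RTW}. A light
version of pro-\'etale exodromy for countable schemes is proved in \cite{vD},
also by means of henselizations. We prove directly the few consequences of it
that we need.

\begin{definition}
For a scheme $X$, let $X_{\lp}$ be the category of $X$-schemes
$U=\lim_{n\in\mathbb{N}}U_n$, where the $U_n$ are affine schemes \'etale over
$X$. Its topology is generated by finite jointly surjective families. For
$U\in X_{\lp}$ we have $(X_{\lp})_{/U}=U_{\lp}$.

Let $\PSm_S$ be the full subcategory of those $S$-schemes that lie in
$X_{\lp}$ for some smooth $S$-scheme $X$. The covers of $U\in\PSm_S$ are
generated by its covers in $U_{\lp}$.
\end{definition}

\begin{recollection}\label{rec:basic}
We use the following standard facts.
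\begin{enumerate}[(i)]
\item The sites are finitary. So sections over a qcqs object commute with
filtered colimits of uniformly truncated sheaves of spectra.
\item Sequential limits of covers are covers, so the topoi are replete.
Hence countable products are $t$-exact and Postnikov towers converge
\cite[\S 3]{BS}, \cite{MR}.
\item For an \'etale sheaf of abelian groups $F$ and $U=\lim U_n$, the
cohomology $\Gamma(U_{\lp},F)$ is the \'etale cohomology
$\Gamma(U_{\et},F)=\colim_n\Gamma(U_{n,\et},F)$; compare
\cite[Corollary 5.1.6]{BS}.
\end{enumerate}
\end{recollection}

\begin{para}
The functor $K\mapsto X\times K$ on light profinite sets lets us pull back
light condensed spectra to any of our sites. We omit this pullback from the
notation and write $N^K(U)=N(U\times K)$.

The light condensed ring spectrum $\Lambda=\lim_n\Sph/\ell^n$ has
$\pi_0\Lambda=\Z_\ell$, and its other homotopy groups are finite. By
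Recollection~\ref{rec:basic}(ii) its pullback is again the $\ell$-completion
of the sphere. So every $\ell$-complete sheaf of spectra is a $\Lambda$-module
in a unique way. We write $\D(X)$ and $\Dbig(S)$ for the $\infty$-categories
of $\Lambda$-modules on $X_{\lp}$ and on $\PSm_S$, and $\Lambda[U]$ for the
free module on $U$.

A sheaf $E\in\Dbig(S)$ restricts to a sheaf $E_X\in\D(X)$ whenever $X$ is
smooth over $S$ or lies in $\PSm_S$. These restrictions commute with
sheafification and detect the sheaf condition, as the covers in the small and
the big site agree. A morphism $h\colon X'\to X$ induces a map
$h^*E_X\to E_{X'}$. The functor $\rho_*\colon E\mapsto E_S$ has a left adjoint
$\rho^*$. For $p\colon X\to S$ we have $(\rho^*N)_X=p^*N$, because this is
true for presheaves. In particular $\rho^*$ is fully faithful.
\end{para}

\begin{construction}
A \emph{family of points} of a countable scheme $X$ is a map $g\colon Z\to X$,
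where $Z$ is countable, affine, reduced and zero-dimensional with
algebraically closed residue fields. An affine \'etale $Z$-scheme is a finite
disjoint union of clopen subsets of $Z$. Hence $Z_{\lp}$ is the site of light
profinite sets over $|Z|$.

Every countable affine scheme receives a surjection from such a $Z$. Indeed,
adjoin a pointwise inverse of every element and a root of every nonconstant
monic polynomial, repeat this countably often, and reduce.

The factorizations $Z\to V\to X$ with $V$ affine and \'etale over $X$ form an
essentially countable cofiltered category. We denote their limit by
$X_{(Z)}\in X_{\lp}$. It satisfies $\Hom_X(X_{(Z)},V)=\Hom_X(Z,V)$ for all
$V\in X_{\lp}$.
\end{construction}

\begin{lemma}\label{lem:points}
Let $X$ be a countable scheme and $N$ a sheaf of spectra on $X_{\lp}$.
\begin{enumerate}[\upshape(i)]
\item For a family of points $g\colon Z\to X$ and $Z'\in Z_{\lp}$ we have
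$X_{(Z')}=X_{(Z)}\times_{|Z|}|Z'|$ and $(g^*N)(Z')=N(X_{(Z')})$.
\item Every object of $X_{\lp}$ is covered by some $X_{(Z)}$. In particular
the functors $g^*$ are jointly conservative.
\item For a map $h\colon Y\to X$ of countable schemes, $h^*$ preserves limits
and commutes with $(-)^K$.
\item Let $i\colon D\to X$ be a closed immersion with quasi-compact
complement. If $N$ vanishes on $X\setminus D$, then $N\simeq i_*i^*N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By its universal property, $Z'\mapsto X_{(Z')}$ preserves finite coproducts
and sequential limits. This gives the map $X_{(Z)}\to|Z|$ and the first
formula. The formula shows that the functor preserves fibre products and
surjections, hence hypercovers. So the presheaf pullback
$Z'\mapsto N(X_{(Z')})$ is already a sheaf, which proves (i).

If $U\in X_{\lp}$ and $Z\to U$ is a surjective family of points, then
$X_{(Z)}\to U$ is surjective. This proves (ii). By (i) we have
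$(h^*N)(Y_{(Z)})=N(X_{(Z)})$ for every family of points of $Y$, and
$X_{(Z\times K)}=X_{(Z)}\times K$. So (iii) follows from (ii).

For (iv) we compare sections over $X_{(Z)}$. The preimage of $D$ in $Z$ is
clopen, so we may assume that $Z$ maps to $X\setminus D$ or to $D$. In the
first case both sides vanish. In the second it suffices to show
$X_{(Z)}\times_XD=D_{(Z)}$. Let $Z\to V\to D$ be an \'etale neighbourhood.
\'Etale $D$-schemes lift to $X$ Zariski locally, so there is a map
$X_{(Z)}\times_XD\to V$ under $Z$. It is unique, because the only open subset
of $X_{(Z)}$ that contains the image of $Z$ is $X_{(Z)}$ itself.
\end{proof}

The next lemma reduces questions about arbitrary schemes to countable ones.

\begin{lemma}\label{lem:approx}
Let $S$ be affine, and let $p_i\colon S\to S_i$ run through the spectra of the
countable $\Z[1/\ell]$-subalgebras of $\mathcal{O}(S)$. Every $X\in\PSm_S$ is
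the base change of an object $X_i\in\PSm_{S_i}$ for large $i$. For a system of
sheaves $E_i\in\Dbig(S_i)$ with compatible transition maps we have
\[
  (\colim_ip_i^*E_i)(X)=\colim_iE_i(X_i).
\]
The same holds for the small sites.
\end{lemma}

\begin{proof}
The index set is $\aleph_1$-filtered. Objects, morphisms and hypercovers are
given by countably many data and conditions of finite presentation, so they
descend to some $S_i$. Thus the right hand side is the colimit of the presheaf
pullbacks. It is a sheaf, as $\aleph_1$-filtered colimits of spectra commute
with countable limits.
\end{proof}

We call a sheaf of $\Z_\ell$-modules \emph{pro-constructible} if it is the
limit of a sequence of constructible \'etale sheaves, each killed by a power
of $\ell$. We call it \emph{ind-pro-constructible} if it is a filtered colimit
of pro-constructible sheaves.

\begin{lemma}\label{lem:procons}
Let $X$ be countable. On sequences of constructible sheaves as above, the
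limit is exact and agrees with the derived limit. The cokernel of a map
between direct sums of pro-constructible sheaves is ind-pro-constructible.
\end{lemma}

\begin{proof}
Let $(B_n)$ be a sequence of constructible sheaves of sets on a countable
scheme $U$. Inductively choose affine \'etale $U$-schemes $V_n$ with
surjections $V_0\to B_0$ and $V_{n+1}\to V_n\times_{B_n}B_{n+1}$. Then
$V=\lim V_n$ maps to $\lim B_n$. If every $B_n$ surjects onto $U$, so does
$V$, by compactness. We apply this to the fibres over a local section. It
follows that a limit of surjections between sequences of constructible sheaves
is surjective. This gives exactness. Applied to the difference maps
$\prod_{n\le k+1}M_n\to\prod_{n\le k}M_n$, it gives $\lim^1M_n=0$.

It also shows that $V\to\lim B_n$ is always surjective, so $\lim B_n$ is
quasi-compact. Repeat the construction for the sequence $V_n\times_{B_n}V_n$.
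We get a presentation $V'\rightrightarrows V$ of $\lim B_n$ which is a limit
of presentations of the $B_n$. Hence
$\Hom(\lim B_n,F)=\colim\Hom(B_n,F)$ for every \'etale sheaf of sets $F$.
Taking $B_n=M_n$ and $B_n=M_n\times M_n$, we see that every map of
pro-constructible sheaves comes from a map of pro-systems. So its cokernel is
pro-constructible. Finally, by quasi-compactness, a map between direct sums is
a filtered colimit of maps between finite subsums.
\end{proof}

\section{Solid Sheaves and Their Cohomology}

In \cite{FS,RTW}, solid sheaves are defined by a condition for every
pro-\'etale map. With that definition and $\Z_\ell$-linear coefficients, the
analogues of Theorem~\ref{thm:structure} and Proposition~\ref{prop:coh} are
proved in \cite{RTW}. Here we need to start from the single condition on null
sequences, since this is what the geometry will provide.

\begin{definition}\label{def:solid}
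Let $\Nb=\mathbb{N}\cup\{\infty\}$ and $P=\Sph[\Nb]/\Sph[\{\infty\}]$. Let
$e_0\colon\Sph\to P$ be given by $0\in\Nb$ and $t\colon P\to P$ by
$n\mapsto n+1$. For a sheaf of spectra $N$ write $N^P=\iHom(P,N)$. We call $N$
\emph{solid} if $1-t$ is an equivalence on $N^P$. We let
$\Solid(X)\subseteq\D(X)$ be the full subcategory of modules whose underlying
sheaf is solid.
\end{definition}

\begin{para}\label{par:L}
Solidity is a local condition, and it is preserved by limits, pushforwards and
the functors $\iHom(M,-)$. The inclusion of solid sheaves has a left adjoint
$L$. The sheaves killed by $L$ form a $\otimes$-ideal, and pullbacks preserve
them. Pullbacks between countable schemes also preserve solid sheaves, by
Lemma~\ref{lem:points}(iii). So they commute with $L$.
\end{para}

\begin{recollection}\label{rec:CS}
We need the following results of Clausen and Scholze on light condensed
abelian groups \cite[Theorem 2.3.3 and \S 3]{RC}. The group $P\otimes\Z$ is
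internally projective. For a light profinite set $K=\lim K_n$, the derived
solidification of $\Z[K]$ is $\lim\Z[K_n]$, which is a countable product of
copies of $\Z$. For countable $I$ and $J$, the derived solid tensor product of
$\prod_I\Z$ and $\prod_J\Z$ is $\prod_{I\times J}\Z$.

Since $\Z_\ell=\Z[[q]]/(q-\ell)$, it follows that the derived solidification
of $\Z_\ell\otimes\Z[K]$ is $\lim_n\Z/\ell^n[K_n]$.
\end{recollection}

\begin{lemma}\label{lem:devissage}
Let $X$ be countable. Let $\alpha$ be a natural transformation between exact
functors on $\D(X)$ that preserve countable limits and filtered colimits of
uniformly truncated objects. Suppose that $\alpha$ is an equivalence on
constructible sheaves killed by a power of $\ell$. Then it is an equivalence
on every $N$ with ind-pro-constructible homotopy sheaves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:procons} it is an equivalence on pro-constructible sheaves.
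It is then one on their filtered colimits, and on bounded $N$. Now use
$N=\lim_k\colim_m\tau_{\ge-m}\tau_{\le k}N$.
\end{proof}

By Recollection~\ref{rec:basic} and Lemma~\ref{lem:points}, this applies to
all functors built from $(-)^K$ and from pullbacks and pushforwards between
countable schemes.

For $U=\lim U_n$ in $X_{\lp}$ we put $G(U)=\lim_n\Lambda[U_n]/\ell^n$. This is
functorial in $U$. By Lemma~\ref{lem:procons} its homotopy sheaves are
pro-constructible if $X$ is countable.

\begin{proposition}\label{prop:free}
Let $X$ be countable and $U\in X_{\lp}$. Then $L$ kills the cofibre $F(U)$ of
$\Lambda[U]\to G(U)$.
\end{proposition}

\begin{proof}
We first prove this in light condensed spectra, for a light profinite set $K$.
The functor $(-)^P$ preserves the heart by Recollection~\ref{rec:CS}, so it is
$t$-exact by Postnikov completeness. Thus the homotopy groups of a solid
spectrum $N$ are solid. As $F(K)$ is bounded below, it suffices to show
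$\map(F(K),\pi_iN)=0$ for all $i$. So we need that $F(K)\otimes\Z$ has trivial
derived solidification. The spectrum $\Z$ has finitely many cells in each
dimension, so $-\otimes\Z$ commutes with sequential limits of connective
objects. Hence $F(K)\otimes\Z$ is the cofibre of
$\Z_\ell\otimes\Z[K]\to\lim\Z/\ell^n[K_n]$, and Recollection~\ref{rec:CS}
applies.

In general, both $F$ and $L$ commute with pullback to families of points. So
we may work in light condensed spectra over a light profinite set $B$, and $U$
is a light profinite set over $B$. By the first paragraph the claim holds for
products $B\times K$, and therefore for their retracts over $B$.

Embed $U$ as a closed subset of some $W=B\times K$, for example by its graph.
Write $W\setminus U=\coprod_{k\in\mathbb{N}}O_k$ with $O_k$ clopen in $W$.
Form the pushout of compact Hausdorff spaces over $B$
\[
\begin{tikzcd}[row sep=small]
U\arrow[r]\arrow[d] & W\arrow[d]\\
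B\arrow[r] & W'.
\end{tikzcd}
\]
Let $K'$ be the one-point compactification of $\mathbb{N}\times K$. Then $W'$
is the subset of $B\times K'$ consisting of $B\times\{\infty\}$ and the points
$(b,(k,x))$ with $(b,x)\in O_k$. Sending every other point $(b,(k,x))$ to
$(b,\infty)$ is a continuous retraction. So the claim holds for $W$, $B$ and
$W'$. It remains to see that $\Lambda[-]$ and $G$ take the square to a
pushout.

The equivalence relation of the cover $W\sqcup B\to W'$ is the union of two
closed subsets, namely the diagonal and $(U\sqcup B)\times_B(U\sqcup B)$. So
the square is a pushout of sheaves of sets along a monomorphism. This settles
the case of $\Lambda[-]$. For $G$, write $K=\lim K_m$ in such a way that
$O_0,\dots,O_{m-1}$ come from $W_m=B\times K_m$. Let $U_m\subseteq W_m$ be the
complement of their images. Our square is the limit of the pushout squares of
\'etale objects with corners $U_m$, $W_m$, $B$ and $B\sqcup(W_m\setminus U_m)$.
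In a stable $\infty$-category a limit of pushout squares is a pushout square.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $X$ be countable. Then $N\in\D(X)$ is solid if and only if its homotopy
sheaves are ind-pro-constructible.
\end{theorem}

\begin{proof}
For constructible $F$, Recollection~\ref{rec:basic}(iii) gives
$F^P=\bigoplus_{\mathbb{N}}F$, on which $t$ is locally nilpotent. So $F$ is
solid, and Lemma~\ref{lem:devissage} applied to $1-t$ proves one direction.

Let $N$ be solid, and choose a map $\bigoplus_i\Lambda[U_i]\to N$ that is
surjective on $\pi_0$. There are no nonzero $\Lambda$-linear maps from shifts
of $F(U_i)$ to $N$. Indeed, $L$ kills every term of the bar resolution of
$F(U_i)$, by Proposition~\ref{prop:free} and \ref{par:L}. So our map extends
to $\bigoplus_iG(U_i)\to N$. The source is solid by the first part, and hence
so is the fibre. Repeating the argument for the fibre exhibits $\pi_0N$ as the
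cokernel of a map between direct sums of pro-constructible sheaves. We
conclude by Lemma~\ref{lem:procons}, and by shifting.
\end{proof}

\begin{construction}\label{con:T}
For $f\colon\PP^1_S\to S$ and $N\in\D(S)$ put
$\Phi(N)=\cofib(N\to f_*f^*N)$. Over $S_0$ we have $\Phi(F)=F(-1)[-2]$ for
constructible $F$, hence for pro-constructible $F$. The Postnikov tower of
$\Lambda$ now gives $\pi_{i-2}\Phi(\Lambda)=(\pi_i\Lambda)(-1)$, compatibly
with the action of $\pi_*\Sph$. So $\Phi(\Lambda)$ is locally equivalent to
$\Lambda[-2]$. We define $T\in\D(S_0)$ to be its inverse. It is solid and
$\ell$-complete, and $T\otimes_\Lambda\Z_\ell=\Z_\ell(1)[2]$. We also write
$T$ for its pullback to any small or big site.

Let $\MP=\fib(\Lambda[\PP^1]\to\Lambda)$ in $\Dbig(S_0)$. The unit section of
$\Lambda=T\otimes\Phi(\Lambda)=\Phi(T)$ is a map
\[
  c\colon\MP\longrightarrow T,
\]
which we pull back to every base $S$. For $N\in\D(S)$ we define
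\[
  c_N=\rho_*\iHom(c,\rho^*N)\colon T^{-1}\otimes N\longrightarrow\Phi(N).
\]
On $\Z_\ell$-modules this is the usual Chern class map. We call
$E\in\Dbig(S)$ \emph{motivic} if it is $\A^1$-invariant and $\iHom(c,E)$ is an
equivalence. The second condition says that
\begin{equation}\label{eq:pbf}
  (T^{-1}\otimes E)(X)\xrightarrow{\ \simeq\ }
  \cofib\big(E(X)\to E(\PP^1\times X)\big)\qquad\text{for all }X\in\PSm_S.
\end{equation}
\end{construction}

\begin{proposition}\label{prop:coh}
Let $S$ be countable.
\begin{enumerate}[\upshape(i)]
\item If $h\colon X\to S$ is proper and $M\in\Solid(X)$, then the formation of
$h_*M$ commutes with base change to countable schemes.
\item If $N\in\Solid(S)$, then $N\simeq\pi_*\pi^*N$ for
$\pi\colon\A^1_S\to S$, and $c_N$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:structure} and Lemma~\ref{lem:devissage} we may assume
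that the sheaf is constructible and killed by a power of $\ell$. By
Recollection~\ref{rec:basic}(iii) the claims are then proper base change, the
acyclicity of $\A^1$ and the cohomology of $\PP^1$ in \'etale cohomology
\cite{SGA4}.
\end{proof}

\section{Summation on the Projective Line}

The construction in this section imitates the map from a $2$-sphere to a
shrinking wedge of $2$-spheres that collapses the complement of infinitely
many disjoint discs. Its use is an Eilenberg swindle, in the spirit of the
relation between solidity and the real line explained in \cite{CS}.

Put $X=\PP^1_{S_0}$ and $X'=X\times\Nb$. Let $q\colon X'\to X$ be the
projection and $j_n\colon X\to X'$ the clopen inclusion at
$n\in\mathbb{N}$. The topos of $X'$ is a slice of the topos of $X$. So $q^*$
has a left adjoint $q_\natural$ which satisfies base change and the projection
formula. Define
\[
  R=\cofib\big(\Lambda[X\times\{\infty\}]\to\Lambda\big)\in\D(X').
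\]
Then $q_\natural(R\otimes T)=P\otimes T$ and $j_n^*R=\Lambda$.

\begin{lemma}\label{lem:R}
The canonical map $R\otimes T\to\prod_nj_{n*}T$ is an equivalence.
\end{lemma}

\begin{proof}
As $T$ is invertible, we may replace it by $\Lambda$. By
Lemma~\ref{lem:points} it suffices to prove the same statement in light
condensed spectra over $\Nb$. We check it on homotopy sheaves. Let
$A=\pi_i\Lambda$, which is a light profinite group. We must show that
\[
  0\longrightarrow A\otimes\Z[\{\infty\}]\longrightarrow A\longrightarrow
  \prod_nj_{n*}A\longrightarrow0
\]
is exact. The first map is injective because $\{\infty\}\to\Nb$ is a
monomorphism. Let $K\to\Nb$ be light profinite with fibre $K_\infty$ over
$\infty$. On sections over $K$, the second map restricts continuous $A$-valued
functions from $K$ to $K\setminus K_\infty$.

Let $h$ be in its kernel. Then the closed sets $K_\infty$ and $h^{-1}(0)$
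cover $K$, and on each of them $h$ lies in $A\otimes\Z[\{\infty\}]$. Now let
$h\colon K\setminus K_\infty\to A$ be any continuous function. The union of
its graph with $K_\infty\times A$ is closed in $K\times A$ and surjects onto
$K$. On this cover of $K$, the projection to $A$ extends $h$.
\end{proof}

\begin{construction}\label{con:sum}
Let $(D_n)_{n\in\mathbb{N}}$ be pairwise disjoint effective Cartier divisors
on $X$, and let $\gamma_n\in\pi_0\Gamma_{D_n}(X,T)$ be classes with supports.
We construct a class
\[
  \langle D_\bullet,\gamma_\bullet\rangle\in\pi_0\Gamma(X,P\otimes T),
\]
which plays the role of $\sum_ne_n\otimes\gamma_n$. Consider
\[
  V=X'\setminus\bigcup_nD_n\times\{n\},\qquad
  Y=X'\setminus\bigcup_nD_n\times(\Nb\setminus\{n\}).
\]
Both are countable intersections of complements of Cartier divisors. So over
affine opens of $X$ they are objects of $X_{\lp}$. The fibre of $Y$ over a
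point of $D_n$ is $\{n\}$, and over any other point it is $\Nb$. In particular
$Y\to X$ is a cover.

Let $X'/V$ be the pointed sheaf of sets on $X_{\lp}$ obtained by collapsing
$V$. We claim that $Y\to X'\to X'/V$ descends to a global section
\[
  \delta\colon X\longrightarrow X'/V.
\]
Suppose that $(x,m)$ and $(x,m')$ lie in $Y$ and that $m\ne m'$. Then $x$ lies
on no $D_n$, so both points lie in $V$. Hence $Y\times_XY$ is covered by the
diagonal and by $(Y\cap V)\times_X(Y\cap V)$. The two maps to $X'/V$ agree on
each of these, and the claim follows.

Let $Q=\cofib(\Lambda[V]\to\Lambda)\in\D(X')$. Then $q_\natural Q$ is the
reduced free module on $X'/V$, so $\delta$ gives a map
$\Lambda\to q_\natural Q$. We have
$j_n^*Q=\Lambda/\Lambda[X\setminus D_n]$. Thus Lemma~\ref{lem:R} gives
\[
  \map(Q,R\otimes T)=\prod_n\Gamma_{D_n}(X,T).
\]
So the $\gamma_n$ determine a map $\gamma\colon Q\to R\otimes T$, uniquely up
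to homotopy. We define $\langle D_\bullet,\gamma_\bullet\rangle$ to be the
composite
\[
  \Lambda\xrightarrow{\ \delta\ }q_\natural Q
  \xrightarrow{\ q_\natural\gamma\ }P\otimes T.
\]
\end{construction}

\begin{lemma}\label{lem:sum}
The class $\langle D_\bullet,\gamma_\bullet\rangle$ is
$\pi_0\Gamma(S_0,\Lambda)$-linear in $\gamma_\bullet$. For a finite flat map
$\varphi\colon X\to X$ we have
$\varphi^*\langle D_\bullet,\gamma_\bullet\rangle
=\langle\varphi^{-1}D_\bullet,\varphi^*\gamma_\bullet\rangle$. Moreover
\[
  \langle D_\bullet,\gamma_\bullet\rangle
  =e_0\gamma_0+t\langle D_{\bullet+1},\gamma_{\bullet+1}\rangle.
\]
\end{lemma}

\begin{proof}
The map $\gamma$ is determined by its restrictions along the $j_n$, and $V$,
$Y$ and $\delta$ are compatible with pullback. This gives the first two
claims.

The decomposition $\Nb=\{0\}\sqcup(\Nb+1)$ gives an equivalence
$(e_0,t)\colon\Sph\oplus P\simeq P$. It also gives
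\[
  X'/V=X/(X\setminus D_0)\vee X'/V^+,
\]
where $V^+$, $Y^+$ and $\delta^+$ belong to the family $D_{\bullet+1}$. The
map $q_\natural\gamma$ is the direct sum of $\gamma_0$ and the map for the
shifted family. So we must show that the two projections of $\delta$ are the
quotient map and $\delta^+$. We check this on the two clopen parts of the
cover $Y$.

On the part where $m\ge1$, the point $x$ avoids $D_0$. So the first projection
and the quotient map both give the base point. The shift maps this part into
$Y^+$, so the second projection is $\delta^+$. On the part where $m=0$, the
first projection is the quotient map and the second is the base point. Here
$x$ avoids all $D_n$ with $n\ge1$. So $(x,\infty)$ lies in $Y^+\cap V^+$, and
$\delta^+$ is the base point too.
\end{proof}

We now choose the divisors. Let $\varphi\colon X\to X$ be given by the monic
polynomial
\[
  \varphi(x)=x^\ell(x-1).
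\]
It acts on $\Phi(T)=\Lambda$ by an element $a\in\pi_0\Gamma(S_0,\Lambda)$, so
that $c\circ\varphi=ac$. On the sheaf $\pi_0\Lambda$ this element is the
degree $\ell+1$. Hence $a$ is a unit.

\begin{proposition}\label{prop:swindle}
There is a map $\tilde c\colon\MP\to P\otimes T$ in $\Dbig(S_0)$ such that
\[
  \tilde c=e_0\circ c+a^{-1}\,t\circ\tilde c\circ\varphi.
\]
\end{proposition}

\begin{proof}
Let $D_0$ be the section $x=1$ and $D_n=(\varphi^n)^{-1}D_0$. In every field
we have $\varphi(1)=0$, $\varphi(0)=0$ and $0\ne1$. So an orbit of $\varphi$
passes through $1$ at most once, and the $D_n$ are pairwise disjoint.

Since $X\setminus D_0\cong\A^1$, Proposition~\ref{prop:coh} shows that
$\Gamma_{D_0}(X,T)\to\Gamma(S_0,\Phi(T))$ is an equivalence. Let $\gamma_0$ be
the preimage of $c$, and put $\gamma_n=a^{-n}(\varphi^n)^*\gamma_0$. Then
$D_{n+1}=\varphi^{-1}D_n$ and $\gamma_{n+1}=a^{-1}\varphi^*\gamma_n$. By
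Lemma~\ref{lem:sum}, the class $\xi=\langle D_\bullet,\gamma_\bullet\rangle$
satisfies
\[
  \xi=e_0\gamma_0+a^{-1}t\varphi^*\xi.
\]
Regard $\xi$ as a map $\Lambda[\PP^1]\to P\otimes T$ in $\Dbig(S_0)$, and let
$\tilde c$ be its restriction to $\MP$.
\end{proof}

\begin{theorem}\label{thm:auto}
Let $S$ be any scheme and $E\in\Dbig(S)$. If $\rho_*\iHom(c,E)$ is an
equivalence, then $E_S$ is solid.
\end{theorem}

\begin{proof}
Write $H=\rho_*\iHom(-,E)$ and $N=H(T)=T^{-1}\otimes E_S$. It suffices to show
that $N$ is solid. We have $H(P\otimes T)=N^P$, so we can define
\[
  \Sigma=H(c)^{-1}\circ H(\tilde c)\colon N^P\longrightarrow N.
\]
The equation $c\circ\varphi=ac$ shows that $H(\varphi)$ is multiplication by
$a$. Let $\ev_0\colon N^P\to N$ be induced by $e_0$. Then
Proposition~\ref{prop:swindle} gives $\Sigma=\ev_0+\Sigma\circ t$, that is,
\[
  \Sigma\circ(1-t)=\ev_0.
\]

Addition on $\Nb$ induces a map $\mu\colon N^P\to(N^P)^P$. Let $t_1$ and $t_2$
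be the shifts in the outer and the inner variable. Then
$\mu t=t_1\mu=t_2\mu$ and $\ev_0^P\mu=\mathrm{id}$. Put
$\sigma=\Sigma^P\circ\mu\colon N^P\to N^P$. Since $\Sigma^Pt_1=t\Sigma^P$, the
map $\sigma$ commutes with $t$. Moreover
\[
  \sigma(1-t)=\Sigma^P(1-t_2)\mu=\ev_0^P\mu=\mathrm{id}.
\]
So $\sigma$ is an inverse of $1-t$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}

We begin with Theorem~\ref{thm:general}. By Theorem~\ref{thm:auto}, the
functor $\rho_*$ takes $\Mot(S)$ to $\Solid(S)$. We show that $\rho^*$ goes in
the opposite direction and that $\rho_*$ is conservative on $\Mot(S)$.

\begin{lemma}\label{lem:pullback}
If $N\in\Solid(S)$, then $\rho^*N$ is motivic.
\end{lemma}

\begin{proof}
The claim is local, so let $S$ be affine. Suppose first that $S$ is countable.
For $X$ affine and smooth over $S$, the sheaf $(\rho^*N)_X$ is solid by
\ref{par:L}. Proposition~\ref{prop:coh}(ii) then gives both conditions on all
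objects of $X_{\lp}$.

In general we use Lemma~\ref{lem:approx}. The sheaves $N_i=p_{i*}N$ are solid,
and $N=\colim_ip_i^*N_i$. So $\rho^*N=\colim_ip_i^*\rho^*N_i$, and likewise
after tensoring with $T^{-1}$. By the same lemma, the maps that have to be
equivalences for $\rho^*N$ are filtered colimits of the corresponding maps for
the $\rho^*N_i$.
\end{proof}

The next argument is a short form of the use of duality in the proofs of
\'etale rigidity \cite{CD,Bac1}. It does not require six operations on the
big site.

\begin{proposition}\label{prop:conservative}
If $E\in\Mot(S)$ and $E_S=0$, then $E=0$.
\end{proposition}

\begin{proof}
We may assume that $S$ is affine. The sheaves $p_{i*}E$ satisfy the same
hypotheses as $E$. So by Lemma~\ref{lem:approx} we may assume that $S$ is
countable. It suffices to show that $E_X=0$ for $X=\PP^1_S$. Indeed, we can
then replace $S$ by $\A^1_S$ and find inductively that $E_{\A^k_S}=0$ for all
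$k$. Every smooth $S$-scheme is locally \'etale over some $\A^k_S$, so this
gives $E=0$.

Let $f\colon X\to S$ and $r_1,r_2\colon X\times_SX\to X$ be the projections.
Let $u$ be the inclusion of the complement of the diagonal $\Delta$, and put
$\Gamma_\Delta M=\fib(M\to u_*u^*M)$. Write $H=E_{X\times_SX}$ and consider
the maps $\alpha_i\colon r_i^*E_X\to H$.

We claim that $\Gamma_\Delta\alpha_1$ is an equivalence. Let $V\subseteq X$ be
one of the two standard affine charts. Over $V$, the maps $r_1$ and $r_1u$ are
isomorphic to $\PP^1_V\to V$ and $\A^1_V\to V$. The restriction $E|_V$ of $E$
to $\PSm_V$ is motivic. So $E_V$ is solid by Theorem~\ref{thm:auto}, and
$\rho^*E_V$ is motivic by Lemma~\ref{lem:pullback}. The counit
$\rho^*E_V\to E|_V$ is an equivalence on $V_{\lp}$. As both sides are motivic,
it is also an equivalence on sections over $\A^1\times U$ and $\PP^1\times U$
for $U\in V_{\lp}$. Thus $r_{1*}\Gamma_\Delta\alpha_1$ is an equivalence. The
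cofibre of $\Gamma_\Delta\alpha_1$ is pushed forward from $\Delta$ by
Lemma~\ref{lem:points}(iv), and $r_1$ is an isomorphism on $\Delta$. So this
cofibre vanishes, as claimed.

Since $E$ is a sheaf on the big site, exchanging the two factors preserves $H$
and carries $\alpha_1$ to $\alpha_2$. Hence $\Gamma_\Delta\alpha_2$ is an
equivalence as well. Now consider the square
\[
\begin{tikzcd}
r_{1*}\Gamma_\Delta r_2^*E_X\arrow[r]\arrow[d,"\simeq"'] &
r_{1*}r_2^*E_X\arrow[d]\\
r_{1*}\Gamma_\Delta H\arrow[r,"\beta"] & r_{1*}H.
\end{tikzcd}
\]
We have seen that $E_X$ is solid. So the upper right corner is $f^*f_*E_X$ by
Proposition~\ref{prop:coh}(i). It vanishes by \eqref{eq:pbf}, because $E_S=0$.
Therefore $\beta=0$.

On the other hand, the composite $E_X\to r_{1*}H\to r_{1*}u_*u^*H$ is an
equivalence by $\A^1$-invariance. So $\beta$ is a split monomorphism, and its
source is the cofibre of $E_X\to r_{1*}H$. By \eqref{eq:pbf} this cofibre is
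$T^{-1}\otimes E_X$. We conclude that $E_X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (i) follows from Lemma~\ref{lem:pullback} and from Theorem~\ref{thm:auto}
for $E=\rho^*N$. The same two results show that $\rho^*$ and $\rho_*$ restrict
to an adjunction between $\Solid(S)$ and $\Mot(S)$. The left adjoint is fully
faithful, and the right adjoint is conservative by
Proposition~\ref{prop:conservative}. This proves (ii).
\end{proof}

It remains to show that \eqref{eq:pbf} is automatic after $\ell$-completion.
For this we use \'etale rigidity over the single scheme $S_0$.

\begin{theorem}[Bachmann {\cite[Theorem 3.1]{Bac2}}]\label{thm:Bachmann}
The canonical symmetric monoidal functors
\[
  \mathrm{Sh}^{\mathrm{hyp}}(S_{0,\et},\mathrm{Sp})^\wedge_\ell
  \longrightarrow\SH^{S^1}_{\et}(S_0)^\wedge_\ell
  \longrightarrow\SH_{\et}(S_0)^\wedge_\ell
\]
are equivalences. Here the middle term consists of the $\ell$-complete
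$\A^1$-invariant \'etale hypersheaves of spectra on smooth $S_0$-schemes, and
the last term is obtained by inverting $\PP^1$.
\end{theorem}

\begin{lemma}\label{lem:tate}
The map $c$ becomes an equivalence in $\SH^{S^1}_{\lp}(S)^\wedge_\ell$.
\end{lemma}

\begin{proof}
By base change we may assume that $S=S_0$. Let
\[
  \lambda\colon\D(S_0)^\wedge_\ell\longrightarrow
  \SH^{S^1}_{\lp}(S_0)^\wedge_\ell
\]
be the localization of $\rho^*$. It is symmetric monoidal and left adjoint to
$\rho_*$. We pull back Theorem~\ref{thm:Bachmann} from the \'etale to the
light pro-\'etale sites. This shows that the image of $\MP$ is equivalent to
$\lambda(T')$ for an invertible object $T'\in\D(S_0)^\wedge_\ell$.

By Lemma~\ref{lem:pullback}, the sheaves $\rho^*T$ and $\rho^*\Lambda$ are
already $\A^1$-invariant. They are also $\ell$-complete. So
$\rho_*\lambda(T)=T$ and $\rho_*\lambda(\Lambda)=\Lambda$. By the first
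equality, $c=\lambda(v)$ for a map $v\colon T'\to T$. By the second, the dual
$\iHom(v,\Lambda)$ is the map $c_\Lambda\colon T^{-1}\to\Phi(\Lambda)$, which
is an equivalence. As $T$ and $T'$ are invertible, $v$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The localization of $\Dbig(S)$ onto $\SH^{S^1}_{\lp}(S)^\wedge_\ell$ is
compatible with tensor products. So by Lemma~\ref{lem:tate} every
$\ell$-complete $\A^1$-invariant sheaf is motivic. In other words
$\SH^{S^1}_{\lp}(S)^\wedge_\ell=\Mot(S)^\wedge_\ell$, and the equivalence
follows from Theorem~\ref{thm:general}(ii). The pointed projective line
corresponds to $T$, which is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
One direction is Proposition~\ref{prop:coh}(ii). For the other, let
$S=\Spec\overline{\Q}$ and let $x\in\PP^1_S$ be the point $1$. The class
$\gamma_0$ from the proof of Proposition~\ref{prop:swindle} gives a natural
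map
\[
  \theta_M\colon\Gamma(S,T^{-1}\otimes M)\longrightarrow\Gamma_x(\PP^1_S,M).
\]
We claim that it is an equivalence for every $\ell$-complete $M$, solid or
not.

Let $O$ be the henselization at $x$ and $F$ its fraction field. The scheme
$\Spec O\times_{\PP^1}\Spec O$ is covered by the diagonal and the preimage of
$\PP^1\setminus x$. So excision holds, and $\Gamma_x(\PP^1_S,M)$ is the fibre
of $\Gamma(\Spec O,M)\to\Gamma(\Spec F,M)$. By Lemma~\ref{lem:points}(i) the
first term is $M(*)$. The absolute Galois group of $F$ is $\widehat{\Z}$. By
the same lemma and descent along $\overline{F}/F$, the second term is
$\map(\Sph[B\widehat{\Z}],M)$. The condensed group $\widehat{\Z}/\Z$ is a
$\Q$-vector space. Hence $B\Z\to B\widehat{\Z}$ is an isomorphism on homology
modulo $\ell$, as one checks on stalks. It follows that
$\Gamma_x(\PP^1_S,M)\simeq M(*)[-2]$, naturally in $M$.

Over $S$ we have $T\simeq\Lambda[2]$. So both sides of $\theta$ are
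corepresented by $\Lambda[2]$, and it suffices to treat $M=\Lambda$. This case
follows from Proposition~\ref{prop:coh}(ii), which proves the claim.

Now let $N$ satisfy the condition of the corollary. Since
$\PP^1\setminus x\cong\A^1$, we have $\Phi(N)(K)=\Gamma_x(\PP^1_S,N^K)$, where
we use Lemma~\ref{lem:points}(iii). Under this identification $c_N(K)$ is
$\theta_{N^K}$. So $c_N$ is an equivalence, and $N$ is solid by
Theorem~\ref{thm:general}(i).
\end{proof}

\section{The Site of Bhatt and Scholze}

We now allow arbitrary cofiltered limits in the definition of the small and
the big site, and call the resulting sheaves \emph{full} sheaves. By
\cite[Theorem 2.3.4]{BS}, the small site is then a basis for $X_{\proet}$. The
weakly smooth schemes of \cite{RTW} are, as shown there, Zariski locally
weakly \'etale over an affine space. So our big site is a basis for theirs,
and the two have the same hypersheaves. We obtain $\Lambda$, $P$, $T$, $c$ and
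$\tilde c$ by pullback from the light sites. A full sheaf is
\emph{sequentially solid} if it satisfies the condition of
Definition~\ref{def:solid}.

Lemma~\ref{lem:points} holds for full sheaves with the same proof, if we allow
families of points of any size. Part (iii) is then due to Wolf \cite{Wol}. In
particular, pullbacks preserve sequentially solid sheaves. The proof of
Theorem~\ref{thm:structure} does not carry over, but its consequences do.

\begin{proposition}\label{prop:full}
Proposition~\ref{prop:coh} holds for sequentially solid full sheaves of
$\Lambda$-modules on countable schemes.
\end{proposition}

\begin{proof}
Let $K$ be a light profinite set and $B\to K$ a map from an arbitrary
profinite set. For a countable scheme $Y$ over $K$ and a full sheaf $N$ on
$Y$, define a light sheaf by
\[
  N_{[B]}(U)=N(U\times_KB),\qquad U\in Y_{\lp}.
\]
This operation commutes with pushforwards, with $(-)^P$ and with
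$T^{-1}\otimes-$. In particular it takes sequentially solid $\Lambda$-modules
to solid ones. It also commutes with pullback along a map $h\colon Y'\to Y$ of
countable schemes. Indeed, let $Z\to Y'$ be a countable family of points. By
the two versions of Lemma~\ref{lem:points}(i), both $h^*(N_{[B]})$ and
$(h^*N)_{[B]}$ take the value $N(Y_{(Z)}\times_KB)$ on $Y'_{(Z)}$.

Next we claim that the full site of a countable scheme $S$ has a basis
consisting of the schemes $S_{(Z)}\times_{|Z|}B$, with $Z$ countable and $B$
arbitrary. Choose a surjective countable family of points $Z\to S$. If $U$ is
affine and pro-\'etale over $S$, then $U\times_SZ=Z\times_{|Z|}B$ for some
$B$. This family of points surjects onto $U$, and its henselization over $S$
is $S_{(Z)}\times_{|Z|}B$. So the latter covers $U$.

Each statement to be proved says that a certain map of full sheaves is an
equivalence. These sheaves live on $S$, or in case (i) on a countable
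$S$-scheme $S'$. We check this on the above basis. After replacing $S$ and
$S'$ by $S_{(Z)}$ and $S'_{(Z)}$, all schemes involved lie over $K=|Z|$. The
sections in question are then the global sections of the sheaves $(-)_{[B]}$.
By the first paragraph, the statement follows from
Proposition~\ref{prop:coh} for $M_{[B]}$ or $N_{[B]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
The identity of Proposition~\ref{prop:swindle} pulls back to the full big
site, so Theorem~\ref{thm:auto} holds with the same proof. For countable $S$,
the proofs of Lemma~\ref{lem:pullback} and
Proposition~\ref{prop:conservative} use only that theorem,
Lemma~\ref{lem:points} and Proposition~\ref{prop:coh}. They use the last one
only on schemes that are smooth and of finite type over $S$, and these are
countable. So they apply to full sheaves by Proposition~\ref{prop:full}. This
gives the analogue of Theorem~\ref{thm:general}. Lemma~\ref{lem:tate} passes
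to the full site by pullback, and the analogue of Theorem~\ref{thm:main}
follows as before. Finally $\SH_{\proet}(S)$ is the $\PP^1$-stabilization of
the $\A^1$-invariant full sheaves of spectra, and $\PP^1$ is already
invertible after $\ell$-completion.
\end{proof}

\end{document}
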